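# Enumerating equivalence classes of solutions with logarithmic delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solutions of a dynamic programming problem are often too numerous to inspect, and one prefers to list their equivalence classes. Wang, Mary, Sagot and Sinaimeri modeled these classes as colored subtrees of an acyclic decomposable AND/OR graph. They enumerated them with delay $O(ns)$, where $n$ is the number of nodes and $s$ is the maximum size of a solution. We reduce the delay to $O(\log n)$ after polynomial preprocessing, each class being delivered as a constant number of pointers. If a class $T$ is written out in full, the delay is $O(|T|+\log n)$. For a bounded number of colors it is $O(|T|)$, which is optimal. The algorithm is deterministic, uses polynomial space, and lists the classes in sorted order. We also answer a question of the same authors: without decomposability, there is no output-polynomial algorithm unless FPT = W[1].

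## 1 Introduction

A dynamic programming table can describe exponentially many optimal solutions, many of which differ only in details of no interest to the user. Wang, Mary, Sagot and Sinaimeri [1] proposed to color the states of the table and to identify solutions that yield the same colored tree. Their main theorem enumerates the resulting classes with delay $O(ns)$.

The factor $n$ is the price of avoiding repetitions: at each node of a class, their algorithm handles all the states that could stand behind that node. Since the table may be far larger than a solution, one would like to pay for it only once.

We show that this is almost entirely possible. After polynomial preprocessing, the classes can be listed in sorted order with worst-case delay $O(\log n)$, plus the time needed to write them down (Theorem 9). For written output this is optimal whenever $|T|\ge\log n$, and for all classes when the number of colors is bounded. The exponent of the preprocessing is an absolute but large constant.

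Delay linear in the output is known for circuits whose unions are disjoint [2]. For nondeterministic tree automata, the delay in [3] depends polynomially on the automaton, and overlapping unions are singled out in [4] as the main obstacle to removing such a dependence. The closest result is due to Bringmann, Fischer and Wang [5]. They enumerate the projections of the colored copies of a $k$-node tree in an $n$-vertex graph with preprocessing $\tilde O(n^{17.42})$ and polylogarithmic delay, both up to factors polynomial in $k$. This is a special case of our problem in which all solutions have the same shape. For it we obtain delay $O(k+\log n)$, with a larger preprocessing exponent.

From [5] we take the idea of cutting a solution in two, so that one part has many extensions, and of gluing the parts by an output-sensitive rectangular matrix product. That paper also turns listing into enumeration by splitting the search space. Our dense product is a version of Coppersmith's algorithm [6], built on Schönhage's identity [7] as it is used by Alman and Vassilevska Williams [8]; see also Lee [9]. Computing a product of known support by hashing follows Abboud, Bringmann, Fischer and Künnemann [10]. The two main new ingredients are a cut that is unique for each class, whatever its shape, and a deterministic method that finds the support of a thin product in logarithmic time per entry.

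Section 2 presents the algorithm and the hardness result for graphs that are not decomposable. Section 3 gives applications, and Section 4 discusses what remains open.

## 2 Enumeration of colored subtrees in an AND/OR graph

### 2.1 AND/OR graphs and equivalence classes

We recall the setting of [1].

**Definition 1.** An *ad-AND/OR graph* is a directed acyclic graph $G$ whose arcs run between *AND nodes* and *OR$^+$ nodes*. Each AND node has a parent and a child. Moreover, $G$ is *decomposable*: no node is reachable from two different children of an AND node. An OR$^+$ node is a *goal node* if it has no child, and an *OR node* otherwise. OR nodes without parents are *start nodes*. The graph is *e-colored* if its OR$^+$ nodes carry colors from $\{1,\dots,\kappa\}$ and the children of each AND node have different colors.

**Definition 2.** A *solution subtree* is obtained from a start node by following one child of each OR node reached and all children of each AND node reached. Contracting each of its AND nodes into its parent leaves a colored rooted tree, its *equivalence class*. The set of classes is denoted by $\mathbb C(G)$.

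**Notations.** The graph has $n\ge2$ nodes, $\kappa\le n$, and $c(o)$ is the color of $o$. We write $|T|$ for the number of nodes of $T$, and $[m]=\{1,\dots,m\}$. Logarithms are binary. If $T$ has root color $a$ and child subtrees $T_1,\dots,T_k$, sorted by root color, put
$$\mathrm{code}(T)=a\,\mathrm{code}(T_1)\cdots\mathrm{code}(T_k)\,\#,\qquad \langle T\rangle=\mathrm{code}(T)\,\#.$$
The word $\langle T\rangle$ has length $2|T|+1\le 2n+1$. If $\#$ precedes all colors, the lexicographic order of these words is the order $\prec$ defined in [1].

We use a RAM with $\Theta(\log n)$-bit words. A *handle* of $T$ consists of the endpoints of at most three memory segments whose concatenation is $\langle T\rangle$. It gives access to any letter in constant time, and remains valid until the next class is requested.

### 2.2 Computing many unions of few sets

A *linear program* will mean a straight-line program whose instructions add two values or multiply a value by an integer constant. Its length includes its inputs and outputs. We use the transposition principle [11]. Given a program of length $t$ and a linear combination of its outputs, the coefficients of that combination in terms of the inputs can be found with $O(t)$ operations, by substituting the instructions in reverse order.

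In this subsection, an operation on integers polynomially bounded in the dimensions has unit cost.

**Lemma 3.** *There is a constant $c_0\ge1$ such that, given $X\in\{0,1\}^{R\times D}$ with $D\ge2$, and given $B$, a linear program for the map $Y\mapsto XY$ on $\mathbb Z^{D\times B}$ can be built in time $O(RB\log D+(R+B)D^{c_0})$.*

*Proof.* Take *outer* variables $x_i,y_j$ for $i,j\in[3]$, and *inner* variables $\xi_{ij},\eta_{ij}$ for $i,j\in[2]$. The variables $x,\xi$ are on the left, and $y,\eta$ are on the right. Extend $\xi$ to a $3\times3$ array with zero third column and zero column sums. Extend $\eta$ to one with zero third row and zero row sums. The ten products
$$P_{ij}=(x_i+\xi_{ij})(y_j+\eta_{ij}),\qquad P_0=-(x_1+x_2+x_3)(y_1+y_2+y_3)$$
satisfy Schönhage's identity
$$P_0+\sum_{i,j\in[3]}P_{ij}=\sum_{i,j\in[2]}\xi_{ij}\eta_{ij}.\tag{1}$$

Pad $D$ to a power $4^m$ and let $\ell=19m$. For $\tau\in(\{0\}\cup[3]^2)^\ell$, let $P_\tau=P_{\tau_1}\otimes\dots\otimes P_{\tau_\ell}$. This is a product of two linear forms, whose variables are the strings of $\ell$ left variables and the strings of $\ell$ right variables, respectively. Set to zero every string that does not have exactly $m$ inner letters. For an $m$-set $Q\subseteq[\ell]$, the left strings with inner positions $Q$ form a $3^{\ell-m}\times4^m$ matrix $X_Q$. The corresponding right strings form a $4^m\times3^{\ell-m}$ matrix $Y_Q$.

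Let $\sigma$ have its zeros exactly on $Q$, and sum $P_\tau$ over all $\tau$ that agree with $\sigma$ outside $Q$. By (1), every monomial of the sum is inner on $Q$, on both sides. A surviving monomial is therefore outer everywhere else. Hence the sum is the entry of $X_QY_Q$ specified by $\sigma$. There are $M=\binom{\ell}{m}9^{\ell-m}$ such entries.

Only indices $\tau$ with at most $m$ zeros are used. There are $\binom{\ell}{k}9^{\ell-k}$ indices with $k$ zeros. Passing from $k\le m$ to $k-1$ multiplies this number by $9k/(\ell-k+1)<1/2$. Thus at most $2M$ products are used.

To form the sums, store $P_\tau$ at index $\tau$. For $r=1,\dots,\ell$ in turn, and each used $\tau$ with $\tau_r=0$, add to its value the nine values obtained by changing $\tau_r$. This takes at most $18mM$ additions.

By stacking the $X_Q$ and taking all $Y_Q$ equal, we multiply $a=\binom{\ell}{m}3^{\ell-m}$ rows by $b=3^{\ell-m}$ columns. Here $ab=M\le10^\ell=D^{O(1)}$. Cut $X$ and $Y$ into strips of these sizes, padding with zeros. The linear forms are computed once per strip, with $D^{O(1)}$ operations, and those of $X$ become constants of the program. Each of the at most $(R/a+1)(B/b+1)$ pairs of strips needs $O(mM)$ further instructions. These are copied from a pattern built once in time $D^{O(1)}$. ∎

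**Lemma 4.** *Let $X,B$ be as above, $W\subseteq[R]\times[B]$ and $\lambda=\log(2RBD)$. In time $O(|W|\lambda+(R+B)D^{c_0}\lambda^3)$ one can build a linear program with input $Y$ that outputs the entries of $XY$ on $W$, provided $XY$ vanishes outside $W$.*

*Proof.* We proceed in phases. A position of $W$ is *open* if the program built so far does not compute it. Let $k_i$ be the number of open positions in row $i$. In one phase, for each power of two $\Delta$, we treat together the rows with $\Delta/2<k_i\le\Delta$.

We first choose a map $h\colon[B]\to[2\Delta]$, one column at a time. For each of these rows, keep a complete binary tree with $2\Delta$ leaves. Each node counts the open positions of the row already mapped below it. To choose $h(j)$, walk from the root to a leaf. At each step, take the child with the smaller sum of counters over the rows that are open in column $j$. Then update the counters.

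The sum at least halves at every step, and the sums at the root add up to $\sum_i\binom{k_i}{2}$ over all columns. The number of pairs of open positions with the same row and the same image is therefore at most
$$\frac1{2\Delta}\sum_i\binom{k_i}{2}\le\frac14\sum_i k_i .$$
So at least half of the open positions belong to no such pair.

The program adds up the columns of $Y$ having the same image, and multiplies the chosen rows of $X$ by the result using Lemma 3. It then subtracts each entry $(i,j)$ computed in an earlier phase from entry $(i,h(j))$. If $XY$ vanishes outside $W$, this leaves the correct value for every open position that belongs to no pair.

A phase with $t$ open positions costs $O(t\lambda+|W|+(R+B)D^{c_0}\lambda^2)$, because its dense products have at most $4t$ entries in total and there are $O(\lambda)$ values of $\Delta$. Since $t$ at least halves in each phase, the bound follows. ∎

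We now remove the assumption that the support is known. We repeatedly split the ground set, choosing the splits so that a constant fraction of the work in each round makes progress. Transposition lets us compare all candidate splits at the cost of one product.

**Proposition 5.** *Let $F_1,\dots,F_d\subseteq\{0,\dots,U-1\}$ and $S_1,\dots,S_R\subseteq[d]$, with $d\ge2$. Put $V_i=\bigcup_{q\in S_i}F_q$ and $\lambda=\log(2RdU)$. All the sets $V_i$ can be listed deterministically in time*
$$O\Big(\lambda\sum_i|V_i|+(R+U^3)\,d^{2c_0}\lambda^4\Big).$$

*Proof.* The rows with $|V_i|\le1$ are recognized and solved in time $O(d)$ each, by inspecting at most two elements of each $F_q$. Remove them. Pad $U$ to a power of two, and identify the ground set with $\mathbb F_2^{\log U}$.

We maintain disjoint affine subspaces, called *groups*. Initially the whole space is the only group. A pair $(i,g)$ is *active* if $|V_i\cap g|\ge2$. At the start of each round, we know the set $W$ of active pairs, and we have reported exactly those elements of each $V_i$ that lie in no group active for $i$. Groups without active pairs are discarded.

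*Measurements.* Let $\mu_{ix}=|\{q\in S_i:x\in F_q\}|$. Define a matrix $X$ and column vectors $y^{x,x'}$ by
$$X_{i,(q,q')}=[q,q'\in S_i],\qquad y^{x,x'}_{(q,q')}=[x\in F_q,\ x'\in F_{q'}],$$
where the brackets denote indicators. Then $(Xy^{x,x'})_i=\mu_{ix}\mu_{ix'}$. For an integer function $\varphi$ on ordered pairs, let
$$M_\varphi(i,g)=\sum_{x,x'\in g,\ x\ne x'}\varphi(x,x')\,\mu_{ix}\mu_{ix'} .$$
We have $M_\varphi=XY$, where column $g$ of $Y$ is $\sum\varphi(x,x')y^{x,x'}$ over the same pairs. Since $x\neq x'$, this product vanishes outside $W$. In each round we build the program of Lemma 4 for $X$ and $W$. One run of it computes any one $M_\varphi$.

*Choosing the splits.* Compute $M_1$ and let $H=d^2U^2$. For $(i,g)\in W$ we have $1\le M_1(i,g)\le H$. Thus $z_{ig}=\lceil H/M_1(i,g)\rceil$ satisfies
$$H\le z_{ig}M_1(i,g)\le2H.\tag{2}$$
Give each ordered pair of distinct elements of $g$ the weight
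$$\omega(x,x')=\sum_{i:(i,g)\in W}z_{ig}\,\mu_{ix}\mu_{ix'}.$$
To find all these weights, apply transposition once, to the combination of outputs with coefficients $z_{ig}$. This gives an explicit linear form in $Y$. Evaluate it at the matrix whose column $g$ is $y^{x,x'}$ and whose other columns are zero. That matrix satisfies the support condition of Lemma 4, so the value is $\omega(x,x')$. Each evaluation takes time $O(d^2)$.

A uniformly random linear form over $\mathbb F_2$ separates two distinct vectors with probability $1/2$. By trying all $U$ forms, we find for each $g$ one that separates pairs carrying at least half of the weight of $g$. It splits $g$ into $g_0$ and $g_1$.

Say that $(i,g)$ is *cut* if $V_i$ meets both parts. If $g$ has $m_g$ active pairs, then by (2) the separated weight is at least $Hm_g/2$. Only cut pairs contribute to it, and each contributes at most $2H$. Hence at least $m_g/4$ pairs are cut. In particular, $g_0$ and $g_1$ are nonempty and have smaller dimension than $g$.

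*Updating.* Let $(i,g)\in W$ and $e\in\{0,1\}$. The pair $(i,g_e)$ is active exactly when $M_\varphi(i,g)>0$ for $\varphi=[x,x'\in g_e]$. Suppose it is not active, so that $V_i$ meets $g_{1-e}$. Put $\psi=[x\in g_e,\ x'\in g_{1-e}]$. Then $V_i\cap g_e$ is nonempty exactly when $M_\psi(i,g)>0$. In that case its only element is $M_{x\psi}(i,g)/M_\psi(i,g)$, reading $x$ as an integer, and we report it. Six runs of the program perform these tests for all groups at once.

*Cost.* All quantities we use are nonnegative integers of $O(\lambda)$ bits. We may therefore run the program and its transpose modulo a sufficiently large power of two with $O(\lambda)$ bits. A round then costs $O(|W|\lambda+(R+U^3)d^{2c_0}\lambda^3)$, and there are at most $\log U$ rounds. Each cut in row $i$ refines a partition of $V_i$, so that row has fewer than $|V_i|$ cuts. The sum of $|W|$ over all rounds is thus at most $4\sum_i|V_i|$. ∎

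### 2.3 Enumerating equivalence classes

#### 2.3.1 Definitions and notations

A *term* is the word $\#$, or a word $a\,t_1t_2$ where $a$ is a color and $t_1,t_2$ are terms. Terms are binary trees in prefix notation. They parse uniquely, and no term is a proper prefix of another. By induction, $\mathrm{code}(T_1)\cdots\mathrm{code}(T_k)\#$ is a term for any sequence of trees. In particular, $\langle T\rangle$ is a term.

A *$d$-grammar* is a context-free grammar with rules of the forms $q\to\#$ and $q\to a\,q_1q_2$. It has at most $d$ nonterminals, $d$ rules and $d$ letters, and each language $L(q)$ contains only words of length at most $d$. It may be ambiguous.

We use the product of a grammar with a finite automaton [12]. Together with an emptiness test, it decides in polynomial time whether a given word is generated, or is a prefix of a generated word. Depth-first search over prefixes therefore lists each $L(q)$, without repetition, with delay $d^{O(1)}$.

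Pad $\langle T\rangle$ on the right with $\#$ to length $2n+1$, and read it in base $\kappa+1$ with $\#=0$. This *value* is smaller than $E=(\kappa+1)^{2n+1}$, and it is strictly increasing with respect to $\prec$. Let $L[\alpha,\beta)$ be the set of words $\langle T\rangle$, for $T\in\mathbb C(G)$, whose value lies in $[\alpha,\beta)$.

**Lemma 6.** *There is $d$ with $n\le d\le n^{O(1)}$ such that, for all $0\le\alpha\le\beta\le E$, a $d$-grammar for $L[\alpha,\beta)$ can be built in time $d^{O(1)}$.*

*Proof.* Start with the rule $q_\#\to\#$. For an AND node $x$ with children $o_1,\dots,o_k$ sorted by color, create nonterminals $q_{x,1},\dots,q_{x,k}$, and put $q_{x,k+1}=q_\#$. For every child $y$ of $o_i$, add the rule
$$q_{x,i}\to c(o_i)\,q_{y,1}\,q_{x,i+1}.$$
If $o_i$ is a goal node, add instead $q_{x,i}\to c(o_i)\,q_\#\,q_{x,i+1}$.

By decomposability, the choices below different $o_j$ are independent and involve disjoint sets of nodes. By induction, $q_{x,i}$ therefore generates the words $\mathrm{code}(T_i)\cdots\mathrm{code}(T_k)\#$, where $T_j$ is any class rooted at $o_j$. These words have length at most $2n+1$. Give the start symbol $q_0$ the rules $q_0\to c(o)\,q_{y,1}\,q_\#$, for each start node $o$ and each child $y$ of $o$. It generates $L[0,E)$.

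The condition on the value is checked by a deterministic automaton with $O(n)$ states, which records the position and the comparisons with $\alpha$ and $\beta$. The product grammar has nonterminals $(p,q,p')$, where $p,p'$ are states, and its rules have the same two forms. A new start symbol receives the rules of all $(p,q_0,p')$ with $p$ initial and $p'$ accepting. ∎

Fix such a grammar, with start symbol $q_0$ and language $L$, and an integer $K\ge2$. A nonterminal $q$ is *light* if $|L(q)|\le K$, and *heavy* otherwise. Define
$$\Lambda=\{\#\}\cup\bigcup_{q\text{ light}}L(q),\qquad F=\{a\,t_1t_2: t_1,t_2\in\Lambda\}\setminus\Lambda,\qquad F_q=F\cap L(q).$$
Then $|\Lambda|\le dK+1$ and $|F|\le d(dK+1)^2$.

A *context* is a word $C=u\square v$ obtained from a term by replacing one occurrence of a subterm with $\square$. We write $C[f]=ufv$, and we put
$$S(C)=\{q\text{ heavy}: q_0\Rightarrow^* u\,q\,v\},\qquad V(C)=\bigcup_{q\in S(C)}F_q .$$
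The context is *heavy* if $S(C)\neq\emptyset$. It is *canonical* if, in addition, every subterm lying entirely within $u$ belongs to $\Lambda$.

#### 2.3.2 Algorithm description

The algorithm uses two parameters $K$ and $Z$, both fixed powers of $d$ chosen below. It divides the sorted list of classes into blocks of between $Z$ and $dZ$ classes, the last block possibly being smaller.

**Test$(\alpha,\beta)$.**

1. Build the grammar for $L=L[\alpha,\beta)$. Compute $\Lambda$, $F$, the sets $F_q$, and $L\cap\Lambda$.
2. List the heavy contexts. As soon as there are more than $dZ/K$ of them, return *large*.
3. Compute $\nu=|L\cap\Lambda|+\sum_{C\text{ canonical}}\sum_{q\in S(C)}|F_q|$. Return *large* if $\nu>dZ$, and *small* otherwise.

**NextBlock$(\alpha)$.**

1. If Test$(\alpha,E)$ is small, put $\beta=E$. Otherwise use binary search to find $\beta$ such that Test$(\alpha,\beta)$ is small and Test$(\alpha,\beta+1)$ is large.
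2. For the grammar of $L=L[\alpha,\beta)$, compute $V(C)$ for all canonical contexts $C$, using Proposition 5.
3. Store $\Lambda$, $F$ and these contexts in one array. Create a handle for each word of $L\cap\Lambda$, and for each word $C[f]$ with $C$ canonical and $f\in V(C)$.
4. Sort the handles by their words, and return them together with $\beta$.

We start with $\alpha=0$, and continue with $\alpha=\beta$ until $\beta=E$.

#### 2.3.3 Analysis

**Lemma 7.** *There are at most $d|L|/K$ heavy contexts. The map $(C,f)\mapsto C[f]$ is a bijection from the pairs with $C$ canonical and $f\in V(C)$ onto $L\setminus\Lambda$.*

*Proof.* A heavy context has more than $K$ completions in $L$. A completion, together with the position at which the inserted subterm starts, determines the context. There are at most $d|L|$ pairs of a word and a position, which proves the first claim.

Next, $\Lambda$ is closed under subterms. Indeed, if a rule $q\to a\,q_1q_2$ is used to derive a word, then $L(q_1)$ and $L(q_2)$ are nonempty and $|L(q)|\ge|L(q_1)|\,|L(q_2)|$. So $q_1$ and $q_2$ are light whenever $q$ is.

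Let $C=u\square v$ be canonical and $f\in V(C)$. Then $C[f]\in L$. Also $C[f]\notin\Lambda$, because $f\notin\Lambda$. The subterm occurrences that precede the inserted $f$ in postorder are its proper subterms and the subterms within $u$. All of them belong to $\Lambda$. Thus the inserted $f$ is the first occurrence in postorder of a subterm outside $\Lambda$, and $C[f]$ determines $(C,f)$.

Conversely, let $t\in L\setminus\Lambda$. Write $t=C[f]$, where $f$ is the first occurrence in postorder of a subterm outside $\Lambda$. Then $f\in F$. In any derivation of $t$, this occurrence is generated by some nonterminal $q$, which is heavy since $f\notin\Lambda$. Hence $q\in S(C)$, the context $C$ is canonical, and $f\in V(C)$. ∎

**Proposition 8.** *One can choose $K,Z=d^{O(1)}$, with $Z\ge2n^3$, so that the following holds. NextBlock$(\alpha)$ returns $L[\alpha,\beta)$ in increasing order and without repetition. The number $N$ of returned words satisfies $N\le dZ$, and $N\ge Z$ unless $\beta=E$. The running time is $O((N+Z)\log n)$.*

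*Proof.* By Lemma 7, $|L|\le\nu\le d|L|$. By the same lemma, more than $dZ/K$ heavy contexts force $|L|>Z$. So the answer *large* implies $|L|>Z$. The answer *small* implies that $|L|\le dZ$ and that there are at most $dZ/K$ heavy contexts.

In particular, Test$(\alpha,\alpha)$ is small. The binary search keeps a small lower endpoint and a large upper endpoint, so it needs no monotonicity. At most one word has value $\beta$, which gives $N\ge Z$ when $\beta\ne E$. By Lemma 7, Step 3 creates each word exactly once.

It remains to bound the time. We claim that, for an absolute constant $c_1$, a test takes time
$$O\big((dK)^{c_1}+d^{c_1}Z/K\big).\tag{3}$$
For its first step, list up to $K+1$ words of each nonterminal, form $\Lambda$ and $F$, and run membership tests. This takes time $(dK)^{O(1)}$.

The heavy contexts are generated from $q_0^\square$ after adding the following rules: $q^\square\to\square$ for each heavy $q$, and
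$$q^\square\to a\,q_1^\square q_2,\qquad q^\square\to a\,q_1q_2^\square$$
for each rule $q\to a\,q_1q_2$. These contexts have length at most $d$, so prefix search lists them with delay $d^{O(1)}$. To decide whether a heavy $q$ lies in $S(C)$, test membership with $q^\square\to\square$ as the only rule producing $\square$. Canonicity is tested using a trie for $\Lambda$. The cost per context is thus $d^{O(1)}$, independently of $K$. This proves (3).

Put $K=d^{\,2c_0+c_1+2}$. Then take for $Z$ a fixed power of $d$ large enough that
$$Z\ge 2n^3,\qquad Z\ge d^2(dK)^{c_1},\qquad Z\ge \big(d(dK+1)^2\big)^3d^{\,2c_0+1}.$$
Step 1 of NextBlock makes $O(\log E)=O(d^2)$ tests, so it takes time $O(Z)$. In Step 2 we have $R\le dZ/K$, $U\le d(dK+1)^2$, $\lambda=O(\log n)$ and $\sum_C|V(C)|\le N$. By Proposition 5, this step takes time $O(N\log n+Z)$. The array of Step 3 has length $O(Z)$.

For Step 4, build the suffix array of this array, its longest-common-prefix table, and a range-minimum table. This takes time $O(Z\log n)$, and it gives the length of the longest common prefix of any two suffixes in constant time [13, 14]. Two handles have at most three segments each, so they can be compared with a constant number of such queries. Merge sort then takes time $O(N\log n)$. ∎

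**Theorem 9.** *Let $G$ be an e-colored ad-AND/OR graph with $n$ nodes and $\kappa$ colors. After preprocessing in time $n^{O(1)}$, the set $\mathbb C(G)$ can be enumerated deterministically, in increasing order for $\prec$ and in space $n^{O(1)}$. The delay before the handle of a class $T$ is*
$$O\big(\min\{\log n,\ |T|\log(\kappa+1)\}\big).$$
*If the classes are written out in full, the delay is $O(|T|+\log n)$, and it is $O(|T|)$ when $\kappa$ is bounded.*

*Proof.* Form a *batch* by calling NextBlock until at least $dZ$ classes have been collected or $\beta=E$. By Proposition 8, a batch has at most $d+1$ blocks and fewer than $2dZ$ classes. It is therefore computed in at most $\gamma\, dZ\log n$ steps, for an absolute constant $\gamma$. Every batch but the last has at least $dZ$ classes.

Call $T$ *short* if $|T|\log(\kappa+1)\le\log n$, and *long* otherwise. The words of the short classes have length at most $3\log n/\log(\kappa+1)$, and none is a prefix of another. So there are at most $n^3\le Z/2$ of them. Hence every batch but the last contains at least $dZ/2$ long classes.

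The preprocessing computes the first batch. While delivering any batch but the last, we run $\lceil2\gamma\log n\rceil$ steps of the computation of the next batch before each long class. The next batch is then ready when the current one is exhausted.

The delay is $O(\log n)$ before a long class, and $O(1)$ before a short class and before termination. Only two batches and their working memory are stored at any time. Writing a class from its handle takes time $O(|T|)$. ∎

*Remark.* The initial wait can be avoided. Run Algorithm 1 of [1] and ours in alternating steps, padding the former so that it spends at least twice our maximum delay on each class. Print its outputs until ours takes the lead, which happens after polynomially many classes, and then continue with ours alone. The delay never exceeds $O(ns)$, and it is $O(|T|+\log n)$ for all but polynomially many classes.

For this, both algorithms must use the same order. That of [1] compares the tuples of child colors before the child subtrees. We obtain the same order by using, as the letter of a node in Lemma 6, the pair formed by its color and this tuple.

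### 2.4 Graphs that are not decomposable

It is asked in [1] whether the problem is hard without decomposability. A solution still selects one child of each OR node that it contains, but it is now a DAG. Two solutions are equivalent if contracting their AND nodes gives isomorphic colored DAGs.

**Proposition 10.** *If the classes of e-colored acyclic AND/OR graphs can be listed in time polynomial in $n$ and in the number of classes, then FPT = W[1].*

*Proof.* Let $H$ be a simple graph with at least one edge, and let $k\ge3$. Create one start node with a single AND child. The children of the latter are OR nodes $o_{ij}$, for $1\le i<j\le k$, each with its own color. For each vertex $v$ and each $i\in[k]$, create a goal node $(v,i)$ of color $i$. For each ordered pair $(v,v')$ of adjacent vertices, give $o_{ij}$ an AND child with children $(v,i)$ and $(v',j)$.

In a contracted solution, $k-1$ OR nodes point to goal nodes of color $i$. The class is determined by recording, for each $i$, which of them point to the same node. There are thus at most $k^{k^2}$ classes.

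A class has exactly $k$ goal nodes if and only if it uses a single node $(v_i,i)$ of each color $i$. Such a class exists if and only if $H$ has a $k$-clique. Listing the classes would therefore solve the W[1]-complete problem Clique [15] in time $k^{O(k^2)}|H|^{O(1)}$. ∎

## 3 Application to dynamic programming

### 3.1 Optimal tree coloring

In the tree coloring problems of [1], the labels are divided into $g\ge2$ groups. Two optimal labelings of a given $s$-node tree are equivalent if they use the same group at every node. All classes have size $s$, and there are at most $g^s$ of them.

If $g^s\le n$, the first batch contains all the classes and no later computation is needed. Otherwise $\log n<s\log g$. So the classes are written out with delay $O(s+\min\{\log n,\ s\log g\})$. For a bounded number of groups this is the optimal $O(s)$, however many labels there are.

### 3.2 Projected trees

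Let $H$ be a tree on $[k]$, with $k\ge2$, and let $I\subseteq[k]$. Consider a host graph with $N$ vertices, partitioned into $V_1,\dots,V_k$. The colored problem of [5] asks for the tuples $(v_i)_{i\in I}$ that extend to a copy of $H$ with $v_i\in V_i$ for all $i$.

Root $H$. With one bottom-up and one top-down pass, delete the vertices that lie in no copy. For $v\in V_i$, create an OR$^+$ node $o_v$, colored $(i,v)$ if $i\in I$ and $(i,*)$ otherwise. If $i$ is not a leaf, give $o_v$ one AND child. Its children are OR nodes $o_{v,j}$ of color $j$, one for each child $j$ of $i$. For each neighbor $v'\in V_j$ of $v$, connect $o_{v,j}$ to $o_{v'}$ through a new AND node.

This is an e-colored ad-AND/OR graph of size $N^{O(1)}$, and its classes correspond bijectively to the required tuples. Theorem 9 enumerates them with delay $O(k+\log N)$. The preprocessing time and the space are polynomial, with exponents independent of $k$.

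## 4 Conclusion and perspectives

After polynomial preprocessing, the factor $n$ in the delay of [1] can be replaced by an additive term $\log n$, and it disappears altogether for a bounded number of colors.

We have not obtained constant delay for handles. Nor have we obtained delay $O(|T|)$ when the classes have size $o(\log n)$ and the number of colors is unbounded. The latter would settle the constant-delay question raised in [5], up to the preprocessing exponent. Three of our steps cost $\log n$ per class: the dense product, the hashing and the sorting.

The preprocessing exponent has not been optimized, and the algorithm is not meant to be practical. Some of this cost appears necessary. Boolean matrix multiplication is the case of Section 3.2 in which $H$ is a three-node path and $I$ consists of its ends. Almost linear preprocessing would thus multiply Boolean matrices in almost quadratic time, as in [16]. The best tradeoff between preprocessing and delay remains to be determined.
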